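\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Measure solutions to the Euler-alignment/ARZ model]{A short construction of vanishing-viscosity measure solutions to the Euler-alignment/Aw--Rascle--Zhang model}
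\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wo\'znicki and Zatorska on global measure solutions to the Euler-alignment system with a Hessian communication kernel and to its nonlocal Aw--Rascle--Zhang formulation. The proof includes the assertion that these solutions are inviscid limits of weak solutions to the degenerate pressureless Navier--Stokes system. We construct the viscous solutions directly on $\R^d$, in every dimension, from a regularization with one parameter. Its transport field is built from a projection of the Bresch--Desjardins velocity in the Sobolev space weighted by the density. No drag, capillarity, artificial pressure, hyperviscosity or Mellet--Vasseur estimate is needed. We also prove the accompanying weak--strong stability estimate.
\end{abstract}

\keywords{Euler-alignment model, Aw--Rascle--Zhang model, measure solutions, degenerate viscosity, Bresch--Desjardins entropy}

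\maketitle

\section{Introduction}

The Euler-alignment equations describe a large group of agents, each of which adjusts its velocity to those of the others. We consider the version in which the communication weight is the Hessian of a potential $K$:
\begin{equation}\label{EA}
\partial_t\rho+\DIV(\rho u)=0,\qquad
\partial_t(\rho u)+\DIV(\rho u\otimes u)=\rho f[\rho,u]
\qquad\text{in }(0,T)\times\R^d,
\end{equation}
where
\[
f[\rho,u](x)=\int_{\R^d}D^2K(x-y)\big(u(y)-u(x)\big)\diff\rho(y).
\]
Weights of this form come from the anticipation dynamics of Shu and Tadmor \cite{ST}. A change of velocity turns \eqref{EA}, formally, into
\begin{equation}\label{ARZ}
\partial_t\rho+\DIV(\rho u)=0,\qquad
\partial_t(\rho w)+\DIV(\rho w\otimes u)=0,\qquad w=u+\nabla K\star\rho .
\end{equation}
This is a nonlocal, multi-dimensional relative of the Aw--Rascle--Zhang (ARZ) traffic model \cite{AR,Zh}.

Wo\'znicki and Zatorska \cite{WZ} proved that both systems have global measure solutions when $D^2K$ is bounded and continuous. Their theorem also says that these solutions arise, as $\eps\to0$, from weak solutions to the degenerate Navier--Stokes system
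\begin{equation}\label{NS}
\partial_t\rho+\DIV(\rho u)=0,\qquad
\partial_t(\rho u)+\DIV(\rho u\otimes u)=\eps\DIV(\rho\,\D u)+\rho f[\rho,u],
\end{equation}
where $\D u$ is the symmetric gradient. The hardest part is to solve \eqref{NS}. In \cite{WZ} this is done by adapting the construction of Mucha, Szlenk and Zatorska \cite{MSZ}, which builds on that of Vasseur and Yu \cite{VY}. It starts from a Galerkin scheme on a torus with seven regularizing parameters. These are removed in stages, using the Bresch--Desjardins estimate \cite{BD} and then the Mellet--Vasseur estimate \cite{MV}, which needs further cut-offs. Finally the torus is expanded.

Two later papers are close to this subject. Carrillo, Choi and Tadmor \cite{CCT} obtain solutions with a Reynolds stress from a Lagrangian differential equation, for scalar Lipschitz weights and bounded initial velocities. That is a direct route to measure solutions, but it does not exhibit them as limits of \eqref{NS}. Gwiazda, Reynolds, \'Swierczewska-Gwiazda and Wo\'znicki \cite{GRSW} prove weak--strong stability for generalized Young measure solutions of pressureless systems.

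Our aim is a self-contained proof of the whole existence theorem of \cite{WZ}, including the inviscid limit. The new ingredient is a one-parameter regularization of \eqref{NS}. Let $q=u+\eps\nabla\log\rho$ be the Bresch--Desjardins velocity, and let $b$ be its projection onto a finite-dimensional convex set of smooth fields \emph{in the norm of $H^1(\rho\diff x)$}. We transport mass and momentum by $b-\eps\nabla\log\rho$ instead of $u$. The density then solves a heat equation with a smooth drift, and global smooth solutions come from Picard iteration. The change of transport field leaves one term without a sign in the Bresch--Desjardins balance, namely
\[
\int_{\R^d}\rho\,\nabla(q-b):\nabla b\diff x ,
\]
and the choice of projection makes this term nonnegative up to lower order. A correction to the stress gives control of the full velocity gradient. One passage to the limit then yields a weak solution to \eqref{NS}.

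Several ideas are borrowed. Smoothing the transport field goes back to Leray \cite{Le}. The parabolic form of the continuity equation was used to construct solutions by J\"ungel \cite{Ju} and, in the scheme closest to ours, by Bresch, Desjardins and Zatorska \cite{BDZ}; see also \cite{CS}. The scheme of \cite{BDZ} mollifies the effective velocity, has four levels, and relies on a singular pressure or a drag term. We avoid the Mellet--Vasseur estimate by the velocity truncation of Lacroix-Violet and Vasseur \cite{LV}, which for our smooth approximations is just the chain rule. The inviscid limit follows the outline of \cite{WZ}, but we reach general data in a single limit and deduce \eqref{ARZ} from \eqref{EA} by a choice of test function. The stability proof is the relative energy and Wasserstein argument of Figalli and Kang \cite{FK}, as used in \cite{WZ}.

Section \ref{Sec:2} contains the definitions and the theorems, and Section \ref{Sec:3} two compactness lemmas. In Section \ref{Sec:4} we state the existence result for \eqref{NS} and derive the main theorem from it. That result is proved in Section \ref{Sec:5}, with the Picard iteration placed in Appendix \ref{App}. Section \ref{Sec:6} treats stability.

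\section{Notation, assumptions and statement of the results}\label{Sec:2}

Fix $d\ge1$ and $T>0$. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\DIV M)_i=\sum_j\partial_jM_{ij}$. The symmetric and antisymmetric parts of $\nabla u$ are $\D u$ and $\A u$. A subscript $t$ denotes the value at time $t$. The scalar product and norm of $L^2(\diff\rho)$ are $\ip{\cdot}{\cdot}_\rho$ and $\|\cdot\|_\rho$, so that $\|x\|_\rho^2$ is the second moment of $\rho$. We also set
\[
\ip{y}{z}_{1,\rho}=\ip{y}{z}_\rho+\ip{\nabla y}{\nabla z}_\rho,\qquad \|z\|_{1,\rho}^2=\ip{z}{z}_{1,\rho}.
\]
Throughout, $\eta_h$ is a standard mollifier on $\R^d$, and $\chi\in C_c^\infty(\R^d;[0,1])$ equals $1$ near the origin. The space $C^k_b$ consists of the functions with bounded continuous derivatives up to order $k$.

Finite Radon measures, probability measures and positive semi-definite matrix-valued measures on $\R^d$ are denoted by $\M$, $\PP$ and $\M^+$. Weak convergence of measures is tested against $C_b$, and $L^\infty(0,T;\M)$ is the dual of $L^1(0,T;C_0)$. The flat metric is
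\[
d_f(m,m')=\sup\Big\{\int\varphi\cdot\diff(m-m'):\ \varphi\in C^1,\ \|\varphi\|_\infty\le1,\ \|\nabla\varphi\|_\infty\le1\Big\}.
\]

\begin{Ass}[Initial data]\label{ass:data}
$\rho_0\in\PP$, $\|x\|_{\rho_0}<\infty$ and $u_0\in L^2(\diff\rho_0)$.
\end{Ass}

\begin{Ass}[Kernel]\label{ass:K}
We always assume (i), and assume (ii) or (iii) only where stated:
\begin{enumerate}
\item[(i)] $D^2K\in C_b(\R^d)$;
\item[(ii)] $D^2K$ is even and positive semi-definite;
\item[(iii)] $D^2K$ is Lipschitz.
\end{enumerate}
\end{Ass}

Put $L=\|D^2K\|_\infty$ and
\[
\mathcal D[\rho,u]=\iint\big(u(y)-u(x)\big)\cdot D^2K(x-y)\big(u(y)-u(x)\big)\diff\rho(x)\diff\rho(y).
\]
For $\rho\in\PP$, the Cauchy--Schwarz inequality and the exchange of $x$ and $y$ give
\begin{equation}\label{force}
\|f[\rho,u]\|_\rho\le2L\|u\|_\rho,\qquad\text{and, under (ii),}\qquad 2\ip{f[\rho,u]}{u}_\rho=-\mathcal D[\rho,u]\le0 .
\end{equation}

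The next two definitions are those of \cite{WZ}.

\begin{Def}\label{def:EA}
A triple $\rho\in C([0,T];(\PP,d_f))$, $u\in L^\infty(0,T;L^2(\diff\rho_t))$, $\mu\in L^\infty(0,T;\M^+)$ is a \emph{measure solution to \eqref{EA}} if $\int(|x|^2+|x||u_t|)\diff\rho_t$ is bounded in $t$ and the following hold.
\begin{enumerate}
\item For $\phi\in C^1([0,T]\times\R^d)$ with $|\phi|+|\partial_t\phi|\le C(1+|x|^2)$ and $|\nabla\phi|\le C(1+|x|)$, and for every $t$,
\begin{equation}\label{mass}
\int\phi_t\diff\rho_t-\int\phi_0\diff\rho_0=\int_0^t\!\!\int(\partial_t\phi+u\cdot\nabla\phi)\diff\rho_\tau\diff\tau .
\end{equation}
\item For $\phi\in C^1([0,T)\times\R^d;\R^d)$ with $|\phi|+|\partial_t\phi|\le C(1+|x|)$ and $|\nabla\phi|\le C$, and for a.e.\ $t$,
\begin{equation}\label{mom}
\begin{split}
\ip{\phi_t}{u_t}_{\rho_t}-\ip{\phi_0}{u_0}_{\rho_0}
={}&\int_0^t\!\!\int\big(u\cdot\partial_t\phi+u\otimes u:\nabla\phi+f[\rho,u]\cdot\phi\big)\diff\rho_\tau\diff\tau\\
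&+\int_0^t\!\!\int\nabla\phi:\diff\mu_\tau\diff\tau .
\end{split}
\end{equation}
\item For a.e.\ $t$, the quantity $E(t)=\|u_t\|_{\rho_t}^2+\tr\mu_t(\R^d)$ satisfies
\begin{equation}\label{energy}
E(t)\le e^{4Lt}\|u_0\|_{\rho_0}^2,\qquad\text{and, under (ii),}\qquad
E(t)+\int_0^t\mathcal D[\rho_\tau,u_\tau]\diff\tau\le\|u_0\|_{\rho_0}^2 .
\end{equation}
\end{enumerate}
\end{Def}

\begin{Def}\label{def:ARZ}
Let $\rho,u$ have the regularity above and satisfy \eqref{mass}. Let $w=u+\nabla K\star\rho$ and let $\nu\in L^\infty(0,T;\M)$ be matrix-valued. Then $(\rho,w,u,\nu)$ is a \emph{measure solution to \eqref{ARZ}} if $\int|x||w_t|\diff\rho_t$ is bounded in $t$ and, for $\phi$ as in \eqref{mom} and a.e.\ $t$,
\begin{gather}
\ip{\phi_t}{w_t}_{\rho_t}-\ip{\phi_0}{w_0}_{\rho_0}
=\int_0^t\!\!\int\big(w\cdot\partial_t\phi+w\otimes u:\nabla\phi\big)\diff\rho_\tau\diff\tau+\int_0^t\!\!\int\nabla\phi:\diff\nu_\tau\diff\tau,\label{momw}\\
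\tfrac12\|w_t\|_{\rho_t}^2+\tfrac12\|u_t\|_{\rho_t}^2+\tr\nu_t(\R^d)\le C\big(T,L,|\nabla K(0)|,\|u_0\|_{\rho_0},\|x\|_{\rho_0}\big).\label{energyw}
\end{gather}
(The dependence on $T$ and $\nabla K(0)$ is left implicit in \cite{WZ}.)
\end{Def}

For \eqref{NS} we use the usual notion of solution, in which a tensor $\mathbb T$ stands for $\sqrt\rho\,\nabla u$.

\begin{Def}\label{def:NS}
A pair $(\rho,u)$, with each $\rho_t$ a probability density, is a \emph{weak solution to \eqref{NS}} if
\begin{gather*}
\rho\in C([0,T];L^1),\qquad \rho u\in C([0,T];(\M,d_f)),\\
\sqrt\rho\in L^\infty(0,T;H^1),\qquad \sqrt\rho\,u,\ \sqrt\rho\,x\in L^\infty(0,T;L^2),
\end{gather*}
the initial values of $\rho$ and $\rho u$ are the prescribed ones, and there is $\mathbb T\in L^2((0,T)\times\R^d)$, with symmetric part $\mathbb S$, such that
\begin{gather}
\nabla(\rho u)=\sqrt\rho\,\mathbb T+2\sqrt\rho\,u\otimes\nabla\sqrt\rho,\label{T}\\
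\partial_t\rho+\DIV(\rho u)=0,\qquad
\partial_t(\rho u)+\DIV(\rho u\otimes u)=\eps\DIV(\sqrt\rho\,\mathbb S)+\rho f[\rho,u]\label{NSweak}
\end{gather}
in distributions. We also require \eqref{energy} for every $t$, with $E(t)=\|u_t\|_{\rho_t}^2+2\eps\int_0^t\!\int|\mathbb S|^2\diff x\diff\tau$.
\end{Def}

The main result is the following form of \cite[Theorem 2.6]{WZ}.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:data} and \ref{ass:K}\,(i) hold.
\begin{enumerate}
\item System \eqref{EA} has a measure solution $(\rho,u,\mu)$ which is a vanishing-viscosity limit. More precisely, there are weak solutions $(\rho^N,u^N)$ to \eqref{NS} with $\eps=1/N$ such that, along a subsequence,
\begin{gather*}
\sup_{t\in[0,T]}\big[d_f(\rho^N_t,\rho_t)+d_f(\rho_t^Nu_t^N,\rho_tu_t)\big]\to0,\\
\rho^Nu^N\otimes u^N\wstar\rho\,u\otimes u+\mu\quad\text{in }L^\infty(0,T;\M).
\end{gather*}
\item With $w=u+\nabla K\star\rho$ and $\nu=\mu$, the quadruple $(\rho,w,u,\nu)$ is a measure solution to \eqref{ARZ}.
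\end{enumerate}
\end{thm}

The second result concerns stability. We denote by $W_2$ the quadratic Wasserstein distance.

\begin{thm}\label{thm:stab}
Let Assumptions \ref{ass:data} and \ref{ass:K}\,(i)--(iii) hold. Let $r\in C([0,T];(\PP,d_f))$ and $v\in L^\infty(0,T;W^{1,\infty})$ solve
\[
\partial_tr+\DIV(rv)=0,\qquad\partial_tv+(v\cdot\nabla)v=f[r,v]\qquad\text{in }(0,T)\times\R^d,
\]
with $\|x\|_{r_0}<\infty$. Then every measure solution to \eqref{EA} satisfies, for a.e.\ $t$,
\[
\|u_t-v_t\|_{\rho_t}^2+\tr\mu_t(\R^d)+W_2^2(\rho_t,r_t)\le C\big(\|u_0-v_0\|_{\rho_0}^2+W_2^2(\rho_0,r_0)\big),
\]
where $C$ depends only on $d$, $T$ and the $W^{1,\infty}$ bounds of $D^2K$ and $v$. In particular, if the initial data agree, then $\rho=r$, $u=v$ almost everywhere with respect to $\diff\rho_t\diff t$, and $\mu=0$.
\end{thm}

Leaving the common mass of $\rho_0$ and $r_0$ in place shows that $W_2^2(\rho_0,r_0)\le2\||x|^2(\rho_0-r_0)\|_{TV}$. Thus Theorem \ref{thm:stab} contains the estimate of \cite[Theorem 2.7]{WZ}.

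\section{Auxiliary results on measures and weighted spaces}\label{Sec:3}

The first lemma serves both of our limit passages. It collects standard facts; compare \cite[Theorem 5.4.4]{AGS}.

\begin{lem}\label{lem:compact}
Let $\rho^n_t\in\PP$ and $m^n_t=\rho^n_tu^n_t$ be $d_f$-continuous on $[0,T]$, with $\|x\|_{\rho^n_t}+\|u_t^n\|_{\rho^n_t}\le C$. Suppose that $\partial_t(\rho^n,m^n)=\DIV F^n+G^n$, with $F^n,G^n$ bounded in $L^2(0,T;L^1)$. Then a subsequence of $(\rho^n,m^n)$ converges in $d_f$, uniformly in $t$, to a pair $(\rho,\rho u)$ with $\rho_t\in\PP$ and $\|x\|_{\rho_t}+\|u_t\|_{\rho_t}\le C$. Moreover, at every time $t$:
\begin{enumerate}
\item[(a)] $\rho^n$, $m^n$ and $\rho^nf[\rho^n,u^n]$ converge weakly to $\rho$, $\rho u$ and $\rho f[\rho,u]$;
\item[(b)] $\ip{Mu}{u}_\rho\le\liminf\ip{Mu^n}{u^n}_{\rho^n}$ for every symmetric positive semi-definite matrix field $M\in C_b$;
\item[(c)] under (ii), $\mathcal D[\rho,u]\le\liminf\mathcal D[\rho^n,u^n]$.
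\end{enumerate}
\end{lem}

\begin{proof}
The measures $\rho^n_t$ and $m^n_t$ lie in a set of the form $\{m:\int(1+|x|)\diff|m|\le C'\}$. By Prokhorov's theorem this set is $d_f$-compact, and $d_f$ metrizes weak convergence on it. The equation makes the curves uniformly $\frac12$-H\"older in $d_f$. The Arzel\`a--Ascoli theorem therefore gives a uniform limit $(\rho,m)$.

For $\varphi\in C_b$ we have $|\int\varphi\cdot\diff m_t|\le C\|\varphi\|_{\rho_t}$, because this holds before the limit. Hence $m_t=\rho_tu_t$ with $u_t\in L^2(\diff\rho_t)$. The formula $u_t(x)=\lim_j m_t(B_{1/j}(x))/\rho_t(B_{1/j}(x))$ provides a version which is Borel in $(t,x)$. To get (b), pass to the limit in
\[
\ip{Mu^n}{u^n}_{\rho^n}\ge2\ip{M\varphi}{u^n}_{\rho^n}-\ip{M\varphi}{\varphi}_{\rho^n},\qquad\varphi\in C_b,
\]
and then let $\varphi\to u$ in $L^2(\diff\rho)$. The second moment is weakly lower semicontinuous as well, which gives the stated bound.

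Products of tight, weakly convergent sequences converge weakly. So $\rho^n\otimes\rho^n$ and
\[
\big(u^n(y)-u^n(x)\big)\,\rho^n\otimes\rho^n=\rho^n\otimes m^n-m^n\otimes\rho^n
\]
converge weakly on $\R^{2d}$ to the same expressions in $(\rho,u)$. This proves (a). The proof of (b), applied on $\R^{2d}$ with $M=D^2K(x-y)$, gives (c).
\end{proof}

\begin{rem}\label{rem:test}
Suppose that $\rho$ and $\rho u$ are $d_f$-continuous on $[0,T]$ with the right initial values, that $\|x\|_{\rho_t}+\|u_t\|_{\rho_t}$ is bounded, and that $\mu\in L^\infty(0,T;\M)$. Then \eqref{mass} and \eqref{mom} follow from their distributional forms on $(0,T)\times\R^d$. Indeed, continuity in time gives them for every $t$ when $\phi$ is $C^1$ and compactly supported in $x$. For general $\phi$, test with $\chi(x/R)\phi$ and let $R\to\infty$. Dominated convergence applies because $|\nabla[\chi(x/R)]|\le C/(1+|x|)$ for $R\ge1$.
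\end{rem}

The second lemma will show that the error of our projection disappears. It is a version, for varying weights, of the density of test functions in $H^1(a^2\diff x)$ when $a\in H^1$ \cite{RZ,CF}. The proof uses a commutator bound of the kind found in \cite{DL}.

\begin{lem}\label{lem:error}
Let $a_n>0$ be bounded in $H^1(\R^d)$ and converge to $a$ in $L^2$. Let $z_n\in C^1_b(\R^d)$ be such that $a_nz_n$ and $a_n\nabla z_n$ are bounded in $L^2$ and
\[
\int a_n^2\,(z_n\psi+\nabla z_n\cdot\nabla\psi)\diff x\to0\qquad\text{for every }\psi\in C_c^\infty(\R^d).
\]
Then $a_nz_n$ and $a_n\nabla z_n$ tend to zero weakly in $L^2(\Omega)$, where $\Omega=\{a>0\}$.
\end{lem}

\begin{proof}
Since the claimed limit is fixed, we may pass to subsequences freely. The functions $a_n\arctan z_n$ are bounded in $H^1$, because
\begin{equation}\label{arctan}
\nabla(a_n\arctan z_n)=\arctan z_n\,\nabla a_n+\frac{a_n\nabla z_n}{1+z_n^2}.
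\end{equation}
By Rellich's theorem we may assume that they converge a.e., as does $a_n$. Then $z_n\to z$ a.e.\ in $\Omega$, where $z$ is finite a.e.\ by Fatou's lemma. Hence $a_nz_n\rightharpoonup az$ in $L^2(\Omega)$. We may also assume that $a_n\nabla z_n\rightharpoonup Y$ in $L^2(\Omega)$. Extend $z$ and $Y$ by zero outside $\Omega$. The hypothesis becomes
\begin{equation}\label{orth}
\int(a^2z\psi+Y\cdot a\nabla\psi)\diff x=0,
\end{equation}
and a cut-off extends this to all $\psi\in C_b^\infty$.

We want to test \eqref{orth} with $\varphi=\arctan z$. The function $a\varphi$ is the weak $H^1$ limit of $a_n\arctan z_n$, and
\begin{equation}\label{gradphi}
\nabla(a\varphi)-\varphi\nabla a=\frac{Y}{1+z^2}.
\end{equation}
On $\Omega$ this is the weak limit of \eqref{arctan}. Off $\Omega$ both sides vanish a.e., since $a\varphi=0$ there. For $\varphi_h=\eta_h\star\varphi$ we have
\[
\big(a\nabla\varphi_h-\eta_h\star\nabla(a\varphi)\big)(x)=\int\big(a(x)-a(x-y)\big)\varphi(x-y)\nabla\eta_h(y)\diff y .
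\]
The $L^2$ norm of the right-hand side is at most $\frac\pi2\|\nabla a\|_{L^2}\int|y||\nabla\eta_h|\diff y\le C$. Thus $a\nabla\varphi_h=\nabla(a\varphi_h)-\varphi_h\nabla a$ is bounded in $L^2$. As $h\to0$ it converges to \eqref{gradphi} in distributions, hence weakly in $L^2$. Taking $\psi=\varphi_h$ in \eqref{orth}, we obtain in the limit
\[
\int\Big(a^2z\arctan z+\frac{|Y|^2}{1+z^2}\Big)\diff x=0 .
\]
Therefore $z=0$ and $Y=0$.
\end{proof}

\section{The viscous approximation and its limit}\label{Sec:4}

We only need to solve \eqref{NS} for smooth data without vacuum. Put $\Gamma(x)=\exp(-\sqrt{1+|x|^2})$.

\begin{thm}\label{thm:NS}
Let $\eps>0$ and $D^2K\in C_b$. Let $\rho_0=\Gamma g_0$ be a probability density with $g_0\in C_b^\infty$ and $\inf g_0>0$, and let $u_0\in C_b^\infty$. Then \eqref{NS} has a weak solution with initial data $(\rho_0,u_0)$.
\end{thm}

The proof is given in Section \ref{Sec:5}.

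\begin{rem}
The corresponding auxiliary statement in \cite{WZ} allows rougher data. It also lists the property $\rho\in C([0,T];L^{3/2}_{\rm loc})$, taken from the three-dimensional theory of \cite{MSZ}. For $d\le5$ this property follows from Definition \ref{def:NS} by Sobolev embedding and interpolation. We do not claim it for $d\ge6$. It plays no part in the meaning of \eqref{NS} or in the inviscid limit.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main} (Part 1)]
Let $\theta_N=(1-\frac1N)\chi(\cdot/N)$ and define
\[
\rho_0^N=\eta_{1/N}\star(\theta_N\rho_0)+\gamma_N\Gamma,\qquad
\rho_0^Nu_0^N=\eta_{1/N}\star(\theta_N\rho_0u_0),
\]
where $\gamma_N>0$ makes the total mass equal to one. Then $\gamma_N\to0$, the second moments are bounded, and $(\rho_0^N,\rho_0^Nu_0^N)$ converges weakly to $(\rho_0,\rho_0u_0)$. By the Cauchy--Schwarz inequality, $\rho_0^N|u_0^N|^2\le\eta_{1/N}\star(\rho_0|u_0|^2)$, so $\|u^N_0\|_{\rho^N_0}\le\|u_0\|_{\rho_0}$.

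Let $(\rho^N,u^N)$ be given by Theorem \ref{thm:NS} for these data and $\eps=1/N$. The energy inequality bounds $\|u^N_t\|_{\rho^N_t}$ and gives
\begin{equation}\label{viscsmall}
\big\|N^{-1}\sqrt{\rho^N}\,\mathbb S^N\big\|_{L^2(0,T;L^1)}\le CN^{-1/2}.
\end{equation}
By Remark \ref{rem:test} we may test the continuity equation with $|x|^2$. Gr\"onwall's lemma then yields
\begin{equation}\label{moment}
\|x\|^2_{\rho^N_t}\le e^T\big(\|x\|^2_{\rho^N_0}+Te^{4LT}\|u_0\|_{\rho_0}^2\big).
\end{equation}
So Lemma \ref{lem:compact} applies and provides a limit $(\rho,u)$ with initial data $(\rho_0,u_0)$. After a further extraction, $\rho^Nu^N\otimes u^N\wstar\Pi$ in $L^\infty(0,T;\M)$. Set $\mu=\Pi-\rho\,u\otimes u$. By \eqref{viscsmall} and Lemma \ref{lem:compact}(a) we can pass to the limit in \eqref{NSweak}, and Remark \ref{rem:test} gives \eqref{mass} and \eqref{mom}.

Let $0\le\psi\in C_c(0,T)$, and let $M\in C_c(\R^d)$ be symmetric and positive semi-definite. By Lemma \ref{lem:compact}(b) and Fatou's lemma,
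\[
\int_0^T\psi\int M:\diff\Pi_t\diff t=\lim_{N}\int_0^T\psi\,\ip{Mu^N_t}{u^N_t}_{\rho^N_t}\diff t\ge\int_0^T\psi\,\ip{Mu_t}{u_t}_{\rho_t}\diff t .
\]
Hence $\mu_t\in\M^+$ for a.e.\ $t$. Taking $M=\chi(\cdot/R)I$ in the equality and letting $R\to\infty$, we find
\[
\int_0^T\psi\,\big(\|u_t\|_{\rho_t}^2+\tr\mu_t(\R^d)\big)\diff t\le\liminf_N\int_0^T\psi\,\|u^N_t\|_{\rho^N_t}^2\diff t .
\]
Since $\psi$ is arbitrary, the energy inequalities for $(\rho^N,u^N)$ imply \eqref{energy}. For the second one we also use Lemma \ref{lem:compact}(c) and Fatou's lemma. Finally, $\int|x||u_t|\diff\rho_t\le\|x\|_{\rho_t}\|u_t\|_{\rho_t}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (Part 2)]
Let $V=\nabla K\star\rho$. Since $\nabla K$ is $L$-Lipschitz,
\begin{equation}\label{V}
|V_t(x)|\le|\nabla K(0)|+L|x|+L\|x\|_{\rho_t}.
\end{equation}
We have $\nabla V=D^2K\star\rho$. Testing \eqref{mass} with $y\mapsto\nabla K(x-y)$ gives $\partial_tV=-D^2K\star(\rho u)$. Both derivatives are bounded. They are also jointly continuous, because $\rho_t$ and $\rho_tu_t$ are weakly continuous and uniformly tight. Thus $V\in C^1$ and
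\[
\partial_tV+(u\cdot\nabla)V=-f[\rho,u].
\]
If $\phi$ is admissible in \eqref{mom} and $t<T$, then $\phi\cdot V$ is admissible in \eqref{mass} on $[0,t]$. This gives
\[
\ip{\phi_t}{V_t}_{\rho_t}-\ip{\phi_0}{V_0}_{\rho_0}
=\int_0^t\!\!\int\big(V\cdot\partial_t\phi+V\otimes u:\nabla\phi-f[\rho,u]\cdot\phi\big)\diff\rho_\tau\diff\tau .
\]
Adding \eqref{mom}, we obtain \eqref{momw} with $\nu=\mu$. The estimate \eqref{moment} holds for $\rho$, by the same proof. Together with \eqref{V} and \eqref{energy}, it gives \eqref{energyw} and the bound on $\int|x||w_t|\diff\rho_t$.
\end{proof}

\section{Construction of the viscous solutions}\label{Sec:5}

In this section $\eps$ and the data of Theorem \ref{thm:NS} are fixed. Constants may depend on them, but not on $n$.

Choose a sequence $e_1,e_2,\dots$ in $C_c^\infty(\R^d;\R^d)$ which is dense in that space for the $C^1_b$ norm. Let $\mathcal C_n$ be the convex hull of $\pm ne_1,\dots,\pm ne_n$. Given a positive density $\rho$ and a velocity $u$, define
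\begin{equation}\label{defs}
\begin{aligned}
q&=u+\eps\nabla\log\rho, &\qquad b&=\text{the point of $\mathcal C_n$ nearest to $q$ in }\|\cdot\|_{1,\rho},\\
c&=b-\eps\nabla\log\rho, & z&=q-b=u-c,\\
\sigma&=\ip{\A z}{\A u}_\rho, & s&=\min\{1,\max\{0,\sigma\}\}.
\end{aligned}
\end{equation}
The regularized system is
\begin{equation}\label{reg}
\left\{\begin{aligned}
&\partial_t\rho+\DIV(\rho c)=0,\\
&\partial_t(\rho u)+\DIV(\rho u\otimes c)=\eps\DIV(\rho S)+\rho f[\rho,u],\qquad S=\D u+s\,\A z .
\end{aligned}\right.
\end{equation}
It reduces to \eqref{NS} when the projection error $z$ vanishes. The term $s\,\A z$ will give control of $\A u$. The number $s=s(t)$ switches this term off whenever it would create energy:
\begin{equation}\label{switch}
s\sigma\ge0,\qquad s\sigma\ge\sigma-1 .
\end{equation}
The projection is characterized by $\ip{z}{e-b}_{1,\rho}\le0$ for all $e\in\mathcal C_n$. In particular,
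\begin{equation}\label{VI}
\lambda:=\ip{z}{b}_{1,\rho}\ge n\,|\ip{z}{e_j}_{1,\rho}|,\qquad j=1,\dots,n .
\end{equation}

For given $(b,s)$, the first equation in \eqref{reg} reads $\partial_t\rho+\DIV(\rho b)=\eps\Delta\rho$, and the second is a linear parabolic system for $u$. Since $(b,s)$ takes values in a compact finite-dimensional set, Picard iteration gives the following lemma. The details are in Appendix \ref{App}.

\begin{lem}\label{lem:solve}
For every $n$, system \eqref{defs}--\eqref{reg} has a solution with initial data $(\rho_0,u_0)$ such that $\rho=\Gamma g$, $\inf g>0$, and $g,u\in C^1([0,T];C_b^k)$ for all $k$.
\end{lem}

All velocity fields in \eqref{defs} are thus bounded together with their spatial derivatives, and $\rho$ decays exponentially. This justifies the integrations by parts below and shows that $\rho_t\in\PP$.

\begin{lem}\label{lem:bounds}
These solutions satisfy \eqref{energy} for every $t$, with $E(t)=\|u_t\|_{\rho_t}^2+2\eps\int_0^t\|\D u\|_\rho^2\diff\tau$. Moreover,
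\begin{equation}\label{bounds}
\sup_{t\in[0,T]}\big(\|u\|_\rho+\|\nabla\sqrt\rho\|_{L^2}+\|x\|_\rho\big)+\int_0^T\big(\|\nabla u\|_\rho^2+\|z\|_{1,\rho}^2+\lambda\big)\diff t\le C .
\end{equation}
\end{lem}

\begin{proof}
Write $D_t=\partial_t+c\cdot\nabla$ and $f=f[\rho,u]$. The momentum equation is $\rho D_tu=\eps\DIV(\rho S)+\rho f$. Multiplying by $u$ gives
\[
\frac12\frac{\diff}{\diff t}\|u\|_\rho^2+\eps\|\D u\|_\rho^2+\eps s\sigma=\ip{f}{u}_\rho .
\]
Now \eqref{energy} follows from \eqref{switch}, \eqref{force} and Gr\"onwall's lemma.

Taking the gradient of $D_t\log\rho=-\DIV c$ gives $\rho D_t\nabla\log\rho=-\DIV(\rho(\nabla c)^T)$. Since $b-c$ is a gradient, $(\nabla c)^T=\D c-\A b$. Therefore
\[
\rho D_tq=\eps\DIV\big(\rho\,(\D z+\A b+s\,\A z)\big)+\rho f .
\]
Multiply by $q=z+b$ and use $\A q=\A u$. This gives the Bresch--Desjardins balance
\begin{equation}\label{BD}
\frac12\frac{\diff}{\diff t}\|q\|_\rho^2+\eps\Big(\|\D z\|_\rho^2+\|\A b\|_\rho^2+s\sigma+\ip{\nabla z}{\nabla b}_\rho\Big)=\ip{f}{q}_\rho .
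\end{equation}
We bound the last two terms in the bracket from below. By \eqref{switch} and $\A b=\A u-\A z$,
\[
s\sigma\ge\sigma-1=\tfrac12\big(\|\A z\|_\rho^2+\|\A u\|_\rho^2-\|\A b\|_\rho^2\big)-1 .
\]
By the definition of $\lambda$,
\[
\ip{\nabla z}{\nabla b}_\rho=\lambda-\ip{z}{q-z}_\rho\ge\lambda+\tfrac12\|z\|_\rho^2-\tfrac12\|q\|_\rho^2 .
\]
Inserting both into \eqref{BD}, we obtain
\[
\frac{\diff}{\diff t}\|q\|_\rho^2+\eps\big(\|z\|_{1,\rho}^2+\|\A u\|_\rho^2+2\lambda\big)\le(1+\eps)\|q\|_\rho^2+4L^2\|u\|_\rho^2+2\eps .
\]
Here $\lambda\ge0$ by \eqref{VI}, and $2\eps\nabla\sqrt\rho=\sqrt\rho\,(q-u)$. Gr\"onwall's lemma and the energy inequality thus give all of \eqref{bounds} except the moment bound. That bound follows from $\frac{\diff}{\diff t}\|x\|_\rho^2=2\ip{x}{u-z}_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
We restore the index $n$, and put $a_n=\sqrt{\rho_n}$ and $Q=(0,T)\times\R^d$. Subsequences are not relabelled.

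\smallskip\noindent\emph{Step 1: compactness.}
By \eqref{bounds}, the terms $\rho_nc_n$, $\rho_nu_n\otimes c_n$, $\rho_nS_n$ and $\rho_nf_n$ are bounded in $L^2(0,T;L^1)$. So Lemma \ref{lem:compact} provides a limit $(\rho,u)$. In addition, $\nabla\rho_n$ is bounded in $L^\infty(0,T;L^1)$ and $\nabla(\rho_nu_n)$ is bounded in $L^2(0,T;L^1)$. For $y\in W^{1,1}$ and $0<h\le1$,
\[
\|y\|_{L^1}\le\|y-\eta_h\star y\|_{L^1}+\|\eta_h\star y\|_{L^1}\le Ch\|\nabla y\|_{L^1}+Ch^{-1}d_f(y,0).
\]
Applied to differences, this shows that $\rho_n$ is Cauchy in $C([0,T];L^1)$ and $\rho_nu_n$ is Cauchy in $L^2(0,T;L^1)$. Consequently,
\[
a_n\to a:=\sqrt\rho\quad\text{in }C([0,T];L^2),\qquad u_n\to u\quad\text{a.e.\ in }Q_+:=\{(t,x)\in Q:\rho>0\}.
\]
By dominated convergence,
\begin{equation}\label{strong}
a_nG(u_n)\to aG(u)\quad\text{in }L^2(Q),\qquad\text{for every }G\in C_b(\R^d).
\end{equation}
Also $f_n=D^2K\star(\rho_nu_n)-(D^2K\star\rho_n)u_n$ converges to $f=f[\rho,u]$ a.e.\ in $Q_+$. Let $\mathbb T$ be a weak limit of $a_n\nabla u_n$ in $L^2(Q)$, and let $\mathbb S$ be its symmetric part. Then
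\begin{equation}\label{weak1}
\nabla a_n\rightharpoonup\nabla a,\qquad a_nu_n\rightharpoonup au,\qquad a_nf_n\rightharpoonup af,\qquad a_n\nabla u_n\rightharpoonup\mathbb T\qquad\text{in }L^2(Q_+).
\end{equation}
The limit has the regularity and the initial values required in Definition \ref{def:NS}. It inherits the energy inequalities, by Lemma \ref{lem:compact}(b),(c), Fatou's lemma and the weak lower semicontinuity of the $L^2$ norm.

\smallskip\noindent\emph{Step 2: the projection error vanishes.}
By \eqref{bounds}, $\lambda_n/n\to0$ in $L^1(0,T)$, so we may assume that $\lambda_n(t)/n\to0$ for a.e.\ $t$. Fix such a $t$ and put $\kappa_n=1+\|z_n\|_{1,\rho_n}$. By \eqref{VI}, $\ip{z_n/\kappa_n}{e_j}_{1,\rho_n}\to0$ for each $j$. Since $\|z_n/\kappa_n\|_{1,\rho_n}\le1$, the same holds for every test field in place of $e_j$. Hence Lemma \ref{lem:error} applies to the components of $z_n/\kappa_n$.

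For $\Psi\in L^2(Q)$ vanishing outside $Q_+$, it follows that
\[
I_n(t):=\frac1{\kappa_n}\int(a_nz_n,\,a_n\nabla z_n)\cdot\Psi\diff x\to0\qquad\text{for a.e.\ }t .
\]
Since $|I_n(t)|\le\|\Psi_t\|_{L^2}$, we have $I_n\to0$ in $L^2(0,T)$. As $\kappa_n$ is bounded in $L^2(0,T)$, we get $\kappa_nI_n\to0$ in $L^1(0,T)$. This remains true after multiplication by $s_n(t)\in[0,1]$. So $a_nz_n$ and $s_na_n\A z_n$ tend weakly to zero in $L^2(Q_+)$, and
\begin{equation}\label{weak2}
a_nc_n\rightharpoonup au,\qquad a_nS_n\rightharpoonup\mathbb S\qquad\text{in }L^2(Q_+).
\end{equation}

\smallskip\noindent\emph{Step 3: the equations.}
We truncate the velocity as in \cite{LV}. Let $\beta(y)=y\,\chi(y/R)$, with Jacobian matrix $\beta'$. Then $|\beta(y)|\le|y|$, $|\beta'|\le C$ and $|\beta''|\le C/R$. The chain rule gives
\begin{gather*}
\nabla\big(\rho_n\beta(u_n)\big)=\rho_n\beta'(u_n)\nabla u_n+2a_n\beta(u_n)\otimes\nabla a_n,\\
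\partial_t\big(\rho_n\beta(u_n)\big)+\DIV\big(\rho_n\beta(u_n)\otimes c_n-\eps\rho_n\beta'(u_n)S_n\big)=\rho_n\beta'(u_n)f_n+\mathcal R_n,
\end{gather*}
where $|\mathcal R_n|\le CR^{-1}\rho_n|\nabla u_n||S_n|$. By \eqref{bounds}, $\|\mathcal R_n\|_{L^1(Q)}\le C/R$.

Apart from $\mathcal R_n$, each product in these identities has two factors. The first is of the form \eqref{strong}, so it converges strongly to a function which vanishes outside $Q_+$. The second is $a_n$ or a sequence from \eqref{weak1}--\eqref{weak2}, so it is bounded in $L^2(Q)$ and converges weakly on $Q_+$. The same is true of the mass flux $a_n\cdot a_nc_n$. Letting $n\to\infty$, we obtain the continuity equation, the identity
\[
\nabla\big(\rho\beta(u)\big)=a\beta'(u)\mathbb T+2a\beta(u)\otimes\nabla a,
\]
and, for $\phi\in C_c^\infty(Q;\R^d)$,
\[
\Big|\iint_Q\Big(\rho\beta(u)\cdot\partial_t\phi+\big(\rho\beta(u)\otimes u-\eps a\beta'(u)\mathbb S\big):\nabla\phi+\rho\beta'(u)f\cdot\phi\Big)\diff x\diff t\Big|\le\frac CR\|\phi\|_\infty .
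\]
Finally let $R\to\infty$. Then $\beta(u)\to u$ and $\beta'(u)\to I$ pointwise, and dominated convergence gives \eqref{T} and \eqref{NSweak}.
\end{proof}

\section{Stability and weak--strong uniqueness}\label{Sec:6}

We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Suppose that a weakly continuous curve $\rho_t\in\PP$ solves the continuity equation with a Borel field $u$, and that $\int_0^T\|u_t\|_{\rho_t}^2\diff t<\infty$. Then there is a random absolutely continuous curve $X$ such that $\dot X_t=u_t(X_t)$ for a.e.\ $t$, and $X_t$ has law $\rho_t$ for every $t$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Put $\mathcal E(t)=\|u_t-v_t\|_{\rho_t}^2+\tr\mu_t(\R^d)$, $\mathcal E_0=\|u_0-v_0\|^2_{\rho_0}$ and $\mathcal W(t)=W_2^2(\rho_t,r_t)$.

Let $X$ be as above. The same principle shows that $r_t$ is the image of $r_0$ under the flow of the Lipschitz field $v$. Couple $Y_0$, of law $r_0$, optimally with $X_0$, and solve $\dot Y_t=v_t(Y_t)$. Gr\"onwall's lemma gives
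\[
|X_t-Y_t|\le C|X_0-Y_0|+C\int_0^t|u_\tau-v_\tau|(X_\tau)\diff\tau .
\]
Squaring and taking expectations, we get
\begin{equation}\label{W}
\mathcal W(t)\le C\,\mathcal W(0)+C\int_0^t\mathcal E\diff\tau .
\end{equation}

Next we estimate $\mathcal E$. The field $F=f[r,v]$ is bounded and Lipschitz in $x$. Hence $v$ is Lipschitz in $(t,x)$, the field $F$ is continuous, and $t\mapsto\nabla v_t$ is weakly-$*$ continuous in $L^\infty$. Let $v^h=\eta_h\star v$. Then $\partial_tv^h=\eta_h\star(F-(v\cdot\nabla)v)$ is continuous, so $v^h\in C^1_b([0,T]\times\R^d)$. Since $F$ and $v$ are Lipschitz in $x$, we have everywhere
\[
|\nabla v^h|\le C,\qquad|v^h-v|+|\partial_tv^h+(v\cdot\nabla)v^h-F|\le Ch .
\]
Test \eqref{mass} with $|v^h|^2$ and \eqref{mom} with $-2v^h$, and add the second inequality in \eqref{energy}. In view of \eqref{force}, this gives
\begin{align*}
\|u_t-v^h_t\|_{\rho_t}^2+\tr\mu_t(\R^d)\le{}&\|u_0-v_0^h\|_{\rho_0}^2-2\int_0^t\!\!\int\nabla v^h:\diff\mu_\tau\diff\tau\\
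&+2\int_0^t\big\langle f[\rho,u]-\partial_tv^h-(u\cdot\nabla)v^h,\ u-v^h\big\rangle_{\rho_\tau}\diff\tau .
\end{align*}
Because $\mu_\tau\in\M^+$, its total variation is at most $C\tr\mu_\tau(\R^d)$. Letting $h\to0$ along a sequence, we obtain for a.e.\ $t$
\[
\mathcal E(t)\le\mathcal E_0+C\int_0^t\big(\mathcal E+\|f[\rho,u]-f[r,v]\|_{\rho_\tau}^2\big)\diff\tau .
\]
By \eqref{force}, $\|f[\rho,u-v]\|_\rho^2\le4L^2\mathcal E$. The map $y\mapsto D^2K(x-y)(v(y)-v(x))$ is Lipschitz uniformly in $x$, so $|f[\rho,v]-f[r,v]|^2\le C\,\mathcal W$ pointwise. Thus $\mathcal E(t)\le\mathcal E_0+C\int_0^t(\mathcal E+\mathcal W)\diff\tau$. Adding \eqref{W} and applying Gr\"onwall's lemma completes the proof.
\end{proof}

\appendix

\section{Solvability of the regularized system}\label{App}

\begin{proof}[Proof of Lemma \ref{lem:solve}]
Here $n$ is fixed, and constants may depend on it. Let $\mathcal X=C([0,T];\mathcal C_n\times[0,1])$, where the span of $\mathcal C_n$ carries any norm $|\cdot|$.

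\smallskip\noindent\emph{Step 1: a linear estimate.}
For $s\in C([0,T];[0,1])$ put $\mathcal L_s=\frac\eps2\big((1+s)\Delta+(1-s)\nabla\DIV\big)$. For scalar unknowns we use only $\mathcal L_1=\eps\Delta$. Consider
\begin{equation}\label{lin}
\partial_ty=\mathcal L_{s(t)}y+\mathcal B(t)y+H(t),\qquad y_0\in C_b^\infty .
\end{equation}
We assume that, for every $k\ge0$, the bounded linear operators $\mathcal B(t):C_b^{k+1}\to C_b^k$ and the sources $H(t)\in C_b^k$ depend continuously on $t$.

The propagator of $\mathcal L_s$ from time $\tau$ to time $t$ is the Fourier multiplier
\[
\exp\big(-\alpha(|\xi|^2I+\theta\,\xi\otimes\xi)\big),\qquad\text{for some }\alpha\ge\tfrac\eps2(t-\tau),\quad\theta\in[0,1].
\]
These symbols are dilates of a bounded family of Schwartz functions. So the propagator is uniformly bounded on $C_b^k$, and it maps $C_b^k$ to $C_b^{k+1}$ with norm at most $C(t-\tau)^{-1/2}$. Duhamel's formula is therefore a contraction on time intervals of a fixed length. It follows that \eqref{lin} has a unique solution lying in $C^1([0,T];C_b^k)$ for all $k$, and that
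\begin{equation}\label{linest}
\|y_t\|_{C_b^k}\le C_k\Big(\|y_0\|_{C_b^k}+\int_0^t\|H\|_{C_b^k}\diff\tau\Big),\qquad k\ge1 .
\end{equation}
The constant $C_k$ is independent of $s$, and depends on $\mathcal B$ only through its norm.

\smallskip\noindent\emph{Step 2: the system with $(b,s)\in\mathcal X$ given.}
In terms of $g=\rho/\Gamma$, the first equation of \eqref{reg} is
\[
\partial_tg=\eps\Delta g+(2\eps\nabla\log\Gamma-b)\cdot\nabla g+\Gamma^{-1}\big(\eps\Delta\Gamma-\DIV(\Gamma b)\big)g .
\]
Its coefficients are in $C_b^\infty$, so Step 1 applies. The maximum principle for bounded solutions gives $g\ge e^{-Ct}\inf g_0$. Hence $\nabla\log\rho$ and $c=b-\eps\nabla\log\rho$ are bounded in every $C_b^k$. Since $\A z=\A u-\A b$, the second equation is
\[
\partial_tu=\mathcal L_su-(c\cdot\nabla)u+\eps(\D u+s\,\A u)\nabla\log\rho+f[\rho,u]-\eps s\rho^{-1}\DIV(\rho\,\A b).
\]
This also has the form \eqref{lin}. Indeed, the map $(g,u)\mapsto f[\rho,u]=D^2K\star(\Gamma gu)-(D^2K\star(\Gamma g))u$ is bilinear and bounded on $C_b^k$, because $D^2K$ is bounded and all derivatives of $\Gamma$ are integrable.

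Thus $g$, $1/g$ and $u$ are bounded in $C([0,T];C_b^k)$ for every $k$, uniformly over $\mathcal X$. Let $(g',u')$ correspond to another pair $(b',s')\in\mathcal X$. Applying \eqref{linest} first to $g-g'$ and then to $u-u'$, we get
\begin{equation}\label{volterra}
\|g_t-g'_t\|_{C_b^k}+\|u_t-u'_t\|_{C_b^k}\le C_k\int_0^t\big(|b-b'|+|s-s'|\big)\diff\tau .
\end{equation}

\smallskip\noindent\emph{Step 3: the fixed point.}
Let $(\tilde b,\tilde s)$ be the pair that \eqref{defs} associates with the solution $(\rho,u)$ of Step 2. Since $g$ is bounded above and below, the norms $\|\cdot\|_{1,\rho}$ are uniformly equivalent to $|\cdot|$ on the span of $\mathcal C_n$. For two states $(\rho,u)$ and $(\rho',u')$, the variational inequalities of the two projections give
\begin{align*}
\|\tilde b-\tilde b'\|_{1,\rho}^2&\le\ip{q-\tilde b'}{\tilde b-\tilde b'}_{1,\rho}-\ip{q'-\tilde b'}{\tilde b-\tilde b'}_{1,\rho'}\\
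&\le C\big(\|g-g'\|_{C_b^2}+\|u-u'\|_{C_b^1}\big)\,|\tilde b-\tilde b'| .
\end{align*}
So $\tilde b$, and with it $\tilde s$, is a Lipschitz function of $(g,u)\in C_b^2\times C_b^1$. Therefore $\Phi(b,s)=(\tilde b,\tilde s)$ maps $\mathcal X$ into itself, and \eqref{volterra} gives
\[
|\Phi(b,s)(t)-\Phi(b',s')(t)|\le C\int_0^t\big(|b-b'|+|s-s'|\big)\diff\tau .
\]
Some power of $\Phi$ is thus a contraction of the complete metric space $\mathcal X$. The fixed point of $\Phi$ yields the required solution.
\end{proof}

\end{document}
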